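\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\title{Deterministic Identity Testing for Arithmetic Branching Programs that Switch Between Variable Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{set-multilinear branching program}, all paths to a vertex read the same set of variables, the \emph{type} of that vertex. The variable order may differ from path to path. We give a deterministic polynomial-time whitebox identity test, over every field, for programs whose types contain no antichain of more than constant size. Equivalently, every type is a prefix of one of constantly many orders. A path may switch between these orders any number of times.

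Polynomial-time tests were known for one order (ROABPs) and for sums of constantly many ROABPs. Our class is exponentially stronger. It contains all programs with at most two types per layer, and one such program needs size $2^{\Omega(n^{1/3})}$ as a sum of ROABPs, whatever the number of summands.

The proof combines linear dependencies among coefficients with two new steps. The first compresses the variables common to several overlapping cuts to polynomially many monomials. The second shows that what remains after the compression needs one order fewer.
\end{abstract}

\section{Introduction}

Polynomial identity testing (PIT) is the task of deciding, from a succinct description of a polynomial, whether all its coefficients vanish. One evaluation at a random point gives the answer with high probability~\cite{Sch80}. Removing the randomness for general circuits would prove lower bounds~\cite{KI04}, and deterministic tests have been developed one model at a time. A \emph{whitebox} test may inspect the description, while a \emph{blackbox} test may only evaluate it. This paper is about whitebox tests.

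One of the best understood models is the read-once oblivious arithmetic branching program (ROABP), all of whose paths read the variables in the same order. Raz and Shpilka~\cite{RS05} test it in polynomial time, building on the work of Nisan~\cite{Nis91}. Quasi-polynomial blackbox tests appear in~\cite{FS13,AGKS15}. Behrens and Waack~\cite{BW98} test the equivalence of two parity OBDDs with different orders. Gurjar, Korwar, Saxena and Thierauf~\cite{GKST17} test sums of constantly many ROABPs in polynomial time. In all these models a path is committed to one of a few orders from the start.

Much less is known when the order can change along the way. The natural model is the set-multilinear branching program of Arvind and Raja~\cite{AR16}. Each vertex has a \emph{type}, the set of variables read on the way to it, and the \emph{type width} is the largest number of types in one layer. Type width one gives ROABPs. For general programs, polynomial-time deterministic PIT is open. It would also derandomize the equivalence test for Boolean read-once branching programs~\cite{BCW80}. Work on restricted versions has mostly concerned lower bounds~\cite{AR16,RR19,CKSS24,ZRL26}. For general set-multilinear circuits over the integers, a recent test saves a constant fraction of the exponent of the brute-force algorithm~\cite{CGGM26}.

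We settle the problem for programs whose types have bounded antichains. Call a program a \emph{$c$-program} if it has no $c+1$ types that are pairwise incomparable under inclusion. By Dilworth's theorem~\cite{Dil50}, this says that the types lie on $c$ chains, so each of them is a prefix of one of $c$ orders. In Section~\ref{sec:whitebox} we prove our main result (Theorem~\ref{thm:main}):
\begin{quote}
\emph{For every constant $c$, PIT for $c$-programs is in deterministic polynomial time, over every field.}
\end{quote}
The number of vertices per layer is not restricted. The algorithm also finds all linear dependencies among the outputs of a program.

A sum of $c$ ROABPs is a $c$-program in which no path changes its chain. For a different example, take disjoint variable sets $X_1,X_2,\dots$ and let
\[
 P_j=P_{j-1}\cdot A_j(X_j)+P_{j-2}\cdot B_j(X_{j-1},X_j),
\]
where $A_j$ and $B_j$ are ROABPs in arbitrary orders. This is a $3$-program. Its paths may use exponentially many orders, and there need not be any intermediate type through which they all pass.

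If the two ends of every edge lie on a common chain, then interleaving the $c$ orders gives an oblivious read-$c$ program. For polynomial size, the test of Anderson et al.~\cite{AFSSV18} then takes time $2^{\tilde O(n^{1-1/2^{c-1}})}$. We know of no better published bound, even for $c=2$.

In Section~\ref{sec:compare} we show that the class cannot be handled by rewriting it as a sum of ROABPs (Corollary~\ref{cor:two} and Theorem~\ref{thm:sep}):
\begin{quote}
\emph{PIT for type width two is in deterministic polynomial time. Some programs of type width two and linear size need size $2^{\Omega(n^{1/3})}$ as sums of ROABPs.}
\end{quote}
Our result does not cover every constant type width. Type width three already simulates sums of arbitrarily many ROABPs (Lemma~\ref{lem:three}), for which a polynomial-time test is open.

The algorithm passes through the layers once. In an ROABP, the variables read so far can be replaced by a short list of monomials. In a $c$-program, a layer has up to $c$ overlapping types, and the rank across each of them may be exponential. We show that the variables in their \emph{intersection} can still be replaced by a short list (Lemma~\ref{lem:overlap}). The length of this list depends only on $c$ and the size of the original program, so nothing accumulates from layer to layer.

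Finding the list requires identity tests for the part of the program that has not been compressed. As soon as a path reads a variable outside the intersection, its types become incomparable with one of the current types, and they remain so up to the current layer. Hence this part splits into $(c-1)$-programs (Lemma~\ref{lem:drop}), and we can use induction.

Two ingredients are known. Lemmas~\ref{lem:one} and~\ref{lem:sum} restate the spanning sets of~\cite{RS05} and the method of~\cite{GKST17} for checking the dependencies of one summand on the others. A Boolean form of this method goes back to Fortune, Hopcroft and Schmidt~\cite{FHS78}. Lemma~\ref{lem:overlap} is related in spirit to work on partition rank, where index sets are processed one at a time~\cite{Jan20} and a tensor is controlled by small subtensors~\cite{Kar22,DK23}. We use no results from these three papers.

\section{Preliminaries}

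\subsection{Notation}

Fix a field $\F$ and a degree bound $d$. For $S\subseteq[n]$, let $M_S=\{0,\dots,d\}^S$, and let $V_S$ be the span of the monomials $x^a$ with $a\in M_S$. For $a\in M_Y$ and a set $T$, we write $a|T$ for the restriction of $a$ to $Y\cap T$.

For $Y\subseteq S$ and $a\in M_Y$, the map $\partial_a\colon V_S\to V_{S\setminus Y}$ extracts the coefficient of $x^a$, which is a polynomial in the other variables. For $Y=\emptyset$ it is the identity. If $T\subseteq S$, $u\in V_T$ and $h\in V_{S\setminus T}$, then
\begin{equation}\label{eq:product}
 \partial_a(uh)=(\partial_{a|T}\,u)\,(\partial_{a|(S\setminus T)}\,h).
\end{equation}

A \emph{probe on $Y$} is a map $\varphi=\sum_{a\in M_Y}\gamma_a\partial_a$ with $\gamma_a\in\F$, given by the list of its nonzero terms. Probes on disjoint sets compose to a probe on the union. We say that $\varphi$ \emph{kills} $f$ if $\varphi f=0$.

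A list of probes on subsets of $T$ is \emph{separating on $V_T$} if $0$ is the only element of $V_T$ killed by all of them. It is then separating on $V_S$ for every $S\supseteq T$, as one sees by expanding in the variables of $S\setminus T$. For $\A\subseteq M_Y$, we write $\partial_\A$ for the list $(\partial_a)_{a\in\A}$.

For a subspace $W\subseteq V_T$ and $S\supseteq T$, put
\[
 \gen W_S=\Span\{uh\mid u\in W,\ h\in V_{S\setminus T}\}.
\]
By~\eqref{eq:product}, a probe on a subset of $T$ that kills $W$ also kills $\gen W_S$.

\subsection{Programs and their types}

\begin{definition}
A \emph{program on $S$} is a directed acyclic graph with one source and a list of output vertices. Each vertex $v$ has a \emph{type} $\tau(v)\subseteq S$. The source has type $\emptyset$ and the outputs have type $S$. Every edge $(u,v)$ is of one of two kinds:
\begin{itemize}
\item $\tau(v)=\tau(u)$, and the edge has a label in $\F$;
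\item $\tau(v)=\tau(u)\cup\{i\}$ with $i\notin\tau(u)$, and the edge has a label in $V_{\{i\}}$.
\end{itemize}
Vertex $v$ computes $F_v\in V_{\tau(v)}$, the sum over all paths from the source to $v$ of the product of the labels. A \emph{$c$-program} is a program with no $c+1$ pairwise incomparable types.
\end{definition}

We always delete vertices that lie on no path from the source to an output. The \emph{size} is the number of vertices. The \emph{type width} is the largest number of distinct types of equal cardinality. An ROABP is a program of type width one.

Replacing the powers $x_i^0,\dots,x_i^d$ by a block of $d+1$ new variables gives the set-multilinear programs of~\cite{AR16}, with constant edges allowed. Note that every path to $v$ reads all of $\tau(v)$, possibly with the label $1$. The types of such dummy reads count towards $c$.

Time is measured in field operations, and ``polynomial'' means polynomial in $n$, $d$ and the size of the input.

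\begin{definition}
An \emph{$(m,c)$-space} $W\subseteq V_T$ is the span of the outputs of at most $m$ given $c$-programs on $T$. Its size is their total size.
\end{definition}

\begin{lemma}[Closure]\label{lem:closure}
Let $W\subseteq V_T$ be an $(m,c)$-space. The following spaces can be constructed in polynomial time.
\begin{enumerate}
\item For $Y\subseteq T$ and $\A\subseteq M_Y$, the span of $\{\partial_au\mid a\in\A,\ u\in W\}$ is an $(m,c)$-space in $V_{T\setminus Y}$, of dimension at most $|\A|\dim W$.
\item For an $(m',c)$-space $W'\subseteq V_{T'}$ with $T\cap T'=\emptyset$, the space $WW'=\Span\{uu'\mid u\in W,\ u'\in W'\}$ is an $(mm',c)$-space in $V_{T\cup T'}$, of dimension at most $\dim W\cdot\dim W'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take a copy of a program for each $a\in\A$. On every edge that reads some $i\in Y$, replace the label by its coefficient of $x_i^{a_i}$. Replace every type $R$ by $R\setminus Y$, and identify the sources of the copies. Since $R\mapsto R\setminus Y$ preserves inclusions, no larger antichain arises.

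For (2), take one program for $W$ and one for $W'$, and attach a copy of the second to each output of the first. The types of the first are contained in $T$, and the new types have the form $T\cup R'$. So an antichain comes from only one of the two programs.
\end{proof}

Taking $Y=T$ in (1) shows that each coefficient of an output can be computed in polynomial time.

For a program on $S$ and $0\le k\le|S|$, let $\T_k$ be the set of its types of cardinality $k$. Put
\[
 O_k=\bigcap_{T\in\T_k}T,\qquad W_T=\Span\{F_v\mid\tau(v)=T\}.
\]
In a $c$-program we have $1\le|\T_k|\le c$. Every member of $\T_{k+1}$ contains a member of $\T_k$, so
\[
 \emptyset=O_0\subseteq O_1\subseteq\dots\subseteq O_{|S|}=S.
\]
Splitting each path at its last vertex with a type in $\T_k$ shows that
\begin{equation}\label{eq:cut}
 \text{every output lies in }\ \sum_{T\in\T_k}\gen{W_T}_S .
\end{equation}

\section{Whitebox Identity Testing}\label{sec:whitebox}

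The induction needs more than a yes-or-no answer. We compute the following object.

\begin{definition}
A \emph{test} for a space $W\subseteq V_T$ is a pair $(\Phi,\A)$. Here $\Phi$ is a list of probes on subsets of $T$, each of which kills $W$, and $\A\subseteq M_T$. We require that $\Phi\cup\partial_\A$ is separating on $V_T$.
\end{definition}

Given a test, the map $u\mapsto(\partial_au)_{a\in\A}$ is injective on $W$, and we can evaluate it on the outputs. Gaussian elimination then gives all linear dependencies among the outputs. It also gives a basis $b_1,\dots,b_q$ of $W$, written in terms of the outputs, and \emph{pivots} $a_1,\dots,a_q\in\A$ with
\begin{equation}\label{eq:pivot}
 \partial_{a_p}b_{p'}=\begin{cases}1&\text{if }p=p',\\0&\text{otherwise.}\end{cases}
\end{equation}

Let $\mathrm H(c)$ be the statement that a test for a $(1,c)$-space can be computed in deterministic polynomial time. We prove it by induction on $c$.

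\subsection{One order, and sums}

\begin{lemma}[\cite{RS05,GKST17}]\label{lem:one}
$\mathrm H(1)$ holds.
\end{lemma}

\begin{proof}
Consider a $1$-program of size $s$ on $S$. Its types are $O_0\subset O_1\subset\dots\subset O_{|S|}$. We construct sets $\A_k\subseteq M_{O_k}$ with $|\A_k|\le s$, and lists $\Phi_k$ that kill the outputs, such that $\Phi_k\cup\partial_{\A_k}$ is separating on $V_S$. We start with $\A_0=M_\emptyset$ and an empty list $\Phi_0$.

Let $\B\subseteq M_{O_{k+1}}$ consist of all extensions of the members of $\A_k$. For $b\in\B$, compute the vector $C_b=(\partial_bF_v)_{\tau(v)=O_{k+1}}$. Choose $\A_{k+1}\subseteq\B$ so that the corresponding vectors form a basis of the span, and write $C_b=\sum_{a\in\A_{k+1}}\gamma_{b,a}C_a$. To obtain $\Phi_{k+1}$, add to $\Phi_k$ the probes $\partial_b-\sum_a\gamma_{b,a}\partial_a$ for $b\in\B$. They kill the outputs by~\eqref{eq:cut}.

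If $\Phi_{k+1}$ and $\partial_{\A_{k+1}}$ kill $f$, then so does $\partial_\B$, and hence so does $\partial_{\A_k}$. Thus $f=0$. The last pair $(\Phi_{|S|},\A_{|S|})$ is a test.
\end{proof}

The next lemma is the recursion of~\cite{GKST17}. It allows us to form sums without raising~$c$.

\begin{lemma}[Sums]\label{lem:sum}
Assume $\mathrm H(c)$. For every fixed $m$, a test for an $(m,c)$-space can be computed in polynomial time.
\end{lemma}

\begin{proof}
Write the space as $W_1+W'\subseteq V_T$, where $W_1$ is a $(1,c)$-space and $W'$ is an $(m-1,c)$-space. Compute a test $(\Phi_1,\A_1)$ for $W_1$.

Let $\varphi=\sum_{a\in\B_\varphi}\gamma_a\partial_a$ be a member of $\Phi_1$. The span of $\{\partial_au\mid a\in\B_\varphi,\ u\in W'\}$ contains $\varphi W'$, and it is an $(m-1,c)$-space by Lemma~\ref{lem:closure}. Recursively compute a test $(\Phi_\varphi,\A_\varphi)$ for it. Put
\[
 \Phi=\{\psi\varphi\mid\varphi\in\Phi_1,\ \psi\in\Phi_\varphi\},\qquad
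 \A=\A_1\cup\{(a,a')\mid\varphi\in\Phi_1,\ a\in\B_\varphi,\ a'\in\A_\varphi\}.
\]
Every member of $\Phi$ kills $W_1+W'$. Suppose that $\Phi$ and $\partial_\A$ kill $f$. For each $\varphi\in\Phi_1$, both $\Phi_\varphi$ and $\partial_{\A_\varphi}$ kill $\varphi f$, so $\varphi f=0$. Since $\partial_{\A_1}$ kills $f$ too, $f=0$. The recursion has depth $m$.
\end{proof}

\subsection{Overlapping cuts}

Let $U\subseteq S$, and let $W\subseteq V_U$ have a basis and pivots as in~\eqref{eq:pivot}. Define the \emph{reduction by $W$} to be the map
\begin{equation}\label{eq:E}
 E\colon V_S\to V_S,\qquad Ef=f-\sum_{p=1}^q b_p\cdot\partial_{a_p}f .
\end{equation}
It kills $\gen W_S$, and it fixes every $f$ that is killed by all the $\partial_{a_p}$. It is not a probe, because it multiplies by the polynomials $b_p$. We first show that conditions on $Ef$ can nevertheless be expressed by probes on $f$.

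\begin{lemma}\label{lem:convert}
Assume $\mathrm H(c)$ and fix $m$. Let $E$ be the reduction by an $(m,c)$-space $W\subseteq V_U$, and let $\varphi$ be a probe on $Y\subseteq S$. In polynomial time we can compute a list of probes that kills $f\in V_S$ if and only if $\varphi Ef=0$.
\end{lemma}

\begin{proof}
Write $\varphi=\sum_a\gamma_a\partial_a$. By~\eqref{eq:product},
\[
 \varphi Ef=\varphi f-\sum_{p,a}\gamma_a\,b_{p,a}\cdot\mu_{p,a}f,
 \qquad\text{where } b_{p,a}=\partial_{a|U}\,b_p,\quad \mu_{p,a}=\partial_{a|(S\setminus U)}\,\partial_{a_p}.
\]
Each $\mu_{p,a}$ is a probe on $U\cup Y$. By Lemma~\ref{lem:closure}, the $b_{p,a}$ span an $(m,c)$-space in $V_{U\setminus Y}$. Compute a test $(\Psi,\B)$ for this space by Lemma~\ref{lem:sum}.

Now $\varphi Ef=0$ if and only if $\Psi$ and $\partial_\B$ kill $\varphi Ef$. For $\psi\in\Psi$ we have $\psi\varphi E=\psi\varphi$, which is a probe. For $e\in\B$, each $\partial_eb_{p,a}$ is a scalar that we can compute, and
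\[
 \partial_e\varphi E=\partial_e\varphi-\sum_{p,a}\gamma_a\,(\partial_eb_{p,a})\,\mu_{p,a}
\]
is a probe on $U\cup Y$. These probes form the list.
\end{proof}

We now compress the variables common to several overlapping sets. The bound on $|\A|$ below depends on the \emph{dimensions} of the spaces and not on their sizes. This is what keeps the final algorithm polynomial.

\begin{lemma}[Compression]\label{lem:overlap}
Assume $\mathrm H(c)$ and fix $r$ and $m$. Let $\U$ be a union-closed family of $r$ subsets of $S$, all containing a set $N\subseteq S$. For each $U\in\U$, let $Z_U\subseteq V_U$ be an $(m,c)$-space of dimension at most $w$, where $w\ge1$. In polynomial time we can compute a list of probes $\Phi$ and a set $\A\subseteq M_N$ such that
\begin{enumerate}
\item $\Phi$ kills $I=\sum_{U\in\U}\gen{Z_U}_S$,
\item $\Phi\cup\partial_\A$ is separating on $V_S$, and
\item $|\A|\le(rw)^{3^r}$.
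\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $r$, for all $m$ and $w$ at once. For $r=0$ we have $I=0$. Take $\A=\emptyset$, and let $\Phi$ consist of the identity.

For $r\ge1$, choose $U\in\U$ minimal under inclusion. The family $\U'=\U\setminus\{U\}$ is union-closed, and $U\cup U'\in\U'$ for every $U'\in\U'$. By Lemma~\ref{lem:sum}, compute a basis $b_1,\dots,b_q$ and pivots $a_1,\dots,a_q$ for $Z_U$. Let $E$ be the reduction by $Z_U$.

We determine where $E$ sends $I$. It kills $\gen{Z_U}_S$. For $U'\in\U'$, $u\in Z_{U'}$ and $h\in V_{S\setminus U'}$, equation~\eqref{eq:product} gives
\begin{equation}\label{eq:image}
 E(uh)=uh-\sum_p\bigl(b_p\cdot\partial_{a_p|U'}\,u\bigr)\cdot\partial_{a_p|(S\setminus U')}\,h .
\end{equation}
The last factor lies in $V_{S\setminus(U\cup U')}$. The factor in parentheses lies in
\[
 Q_{U'}=Z_U\cdot\Span\{\partial_{a_p|U'}\,u\mid p\le q,\ u\in Z_{U'}\}\subseteq V_{U\cup U'}.
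\]
By Lemma~\ref{lem:closure}, this is an $(m^2,c)$-space of dimension at most $w^3$. For $R\in\U'$, define
\[
 Z'_R=Z_R+\sum_{U'\in\U':\ U\cup U'=R}Q_{U'} .
\]
This is an $(rm^2,c)$-space of dimension at most $rw^3$. By~\eqref{eq:image}, $E$ maps $I$ into $I'=\sum_{R\in\U'}\gen{Z'_R}_S$.

Apply the induction hypothesis to the spaces $Z'_R$, and let $\Phi'$ and $\A'$ be the result. By Lemma~\ref{lem:convert}, compute a list $\Phi$ that kills $f$ if and only if $\Phi'$ kills $Ef$. Put
\[
 \A=\A'\cup\{a_p|N : p\le q\}.
\]

If $f\in I$, then $Ef\in I'$, so $\Phi$ kills $f$. This is (1).

For (2), suppose that $\Phi$ and $\partial_\A$ kill $f$. Since $N\subseteq U$, each $\partial_{a_p}$ factors through $\partial_{a_p|N}$. Hence $\partial_{a_p}f=0$ for all $p$, and $Ef=f$. So $\Phi'$ and $\partial_{\A'}$ kill $f$, and $f=0$.

For (3), we have $|\A|\le w$ when $r=1$. For $r\ge2$,
\[
 |\A|\le w+(r^2w^3)^{3^{r-1}}\le(rw)^{3^r}.
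\]
The recursion has depth $r$, and each level increases the sizes polynomially.
\end{proof}

\subsection{Programs with constantly many chains}

For $\A\subseteq M_O$, let
\[
 \pi_\A f=\sum_{a\in\A}x^a\,\partial_af .
\]
This projection keeps the monomials whose exponent on $O$ belongs to $\A$. If $O\subseteq T$, $u\in V_T$ and $h\in V_{S\setminus T}$, then $\pi_\A(uh)=(\pi_\A u)\,h$. The next lemma shows that projecting on the variables in $O_k$ removes one chain from the first $k+1$ layers.

\begin{lemma}[One chain fewer]\label{lem:drop}
Let $c\ge2$, and consider a $c$-program of size $s$ on $S$. Let $k<|S|$, $\A\subseteq M_{O_k}$ and $T\in\T_{k+1}$. In time polynomial in $s$, $|\A|$, $n$ and $d$, we can construct a $(c,c-1)$-space $Z_T\subseteq V_T$ such that
\[
 \pi_\A W_T\subseteq Z_T\qquad\text{and}\qquad\dim Z_T\le cs .
\]
\end{lemma}

\begin{proof}
Write $O=O_k$ and $\T_k=\{T_1,\dots,T_{c'}\}$, where $c'\le c$. Call a vertex \emph{early} if its type is contained in $O$, and \emph{late} otherwise. The source is early, and vertices of type $T$ are late because $|T|>|O|$. Types grow along a path. So every path from the source to a vertex of type $T$ has exactly one edge from an early vertex to a late vertex.

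The type of the head of such an edge is not contained in all the $T_j$. Give the edge the least colour $j$ for which this type is not contained in $T_j$. Define a program $P_j$ on $T$ by deleting the edges of all other colours and making the vertices of type $T$ the outputs. Let $F_v^{(j)}$ be the polynomial that $P_j$ computes at $v$, or $0$ if $v$ is no longer reachable. For $\tau(v)=T$ we have $F_v=\sum_jF_v^{(j)}$. Therefore
\[
 Z_T=\Span\{\pi_\A F_v^{(j)}\mid j\le c',\ \tau(v)=T\}
\]
contains $\pi_\A W_T$ and has dimension at most $cs$.

It remains to compute the polynomials $\pi_\A F_v^{(j)}$, for a fixed $j$, by a $(c-1)$-program. Let $R\ne T$ be the type of a late vertex of $P_j$. That vertex comes after an edge of colour $j$, so $R\not\subseteq T_j$. Also $R\subsetneq T$, so $|R|\le k=|T_j|$. Hence $R$ is incomparable with $T_j$. Any antichain of such types can thus be enlarged by $T_j$, and so it has at most $c-1$ members.

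For each $a\in\A$, form the program that computes the $\partial_aF_v^{(j)}$, as in Lemma~\ref{lem:closure}. Precede it by a path that computes $x^a$ and reads the variables of $O$ in increasing order. Identify the sources of these paths. For each $v$, join its copies to a new output by edges with label $1$. The resulting program computes the $\pi_\A F_v^{(j)}$.

All early vertices now have type $O$. The types are therefore a chain from $\emptyset$ to $O$, the sets $O\cup R$ for $R$ as above, and $T$. The members of the chain and $T$ are comparable with every type, and $R\mapsto O\cup R$ preserves inclusions. So this is a $(c-1)$-program.
\end{proof}

\begin{theorem}\label{thm:main}
For every fixed $c$ and every field, a test for the span of the outputs of a $c$-program can be computed in deterministic polynomial time. In particular, PIT for $c$-programs is in deterministic polynomial time.
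\end{theorem}

\begin{proof}
Lemma~\ref{lem:one} is the case $c=1$. Let $c\ge2$ and assume $\mathrm H(c-1)$. Consider a $c$-program of size $s$ on $S$, and let $W$ be the span of its outputs. For $k=0,\dots,|S|$ we compute a list of probes $\Phi_k$ and a set $\A_k\subseteq M_{O_k}$ such that
\begin{enumerate}
\item[(a)] $\Phi_k$ kills $W$,
\item[(b)] $\Phi_k\cup\partial_{\A_k}$ is separating on $V_S$, and
\item[(c)] $|\A_k|\le(2^ccs)^{3^{2^c}}$.
\end{enumerate}
Since $O_{|S|}=S$, the last pair is a test. We start with $\A_0=M_\emptyset$ and an empty list $\Phi_0$. For the step from $k$ to $k+1$, put $\pi=\pi_{\A_k}$.

\paragraph{Compressing the next layer.}
For $T\in\T_{k+1}$, construct $Z_T$ by Lemma~\ref{lem:drop}. Let $\U$ be the family of all unions of nonempty subfamilies of $\T_{k+1}$. It has fewer than $2^c$ members, and they all contain $O_{k+1}$. Put $Z_U=0$ for $U\in\U\setminus\T_{k+1}$. By~\eqref{eq:cut}, and because $O_k\subseteq T$ for all $T\in\T_{k+1}$,
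\[
 \pi W\subseteq\sum_{U\in\U}\gen{Z_U}_S .
\]
Apply Lemma~\ref{lem:overlap} to these $(c,c-1)$-spaces, with $N=O_{k+1}$ and $w=cs$. We obtain a list $\Psi$ that kills $\pi W$, and a set $\A_{k+1}\subseteq M_{O_{k+1}}$ that satisfies (c). Moreover, $\Psi\cup\partial_{\A_{k+1}}$ is separating on $V_S$.

\paragraph{Removing the projection.}
Let $\psi\in\Psi$ be a probe on $Y$, and put $\B=\{a|(O_k\setminus Y) : a\in\A_k\}$. For any $f$, every monomial of $\psi\pi f$ has its exponent on $O_k\setminus Y$ in $\B$. Hence $\psi\pi f=0$ if and only if $\partial_b\psi\pi f=0$ for all $b\in\B$.

The map $\partial_b\psi$ is a probe on $Y\cup O_k$. Composing it with $\pi$ just deletes the terms whose exponent on $O_k$ is not in $\A_k$. So each $\partial_b\psi\pi$ is a probe. We obtain $\Phi_{k+1}$ by adding all these probes, for all $\psi\in\Psi$, to $\Phi_k$.

\paragraph{Correctness.}
Property (a) holds because $\Psi$ kills $\pi W$. For (b), suppose that $\Phi_{k+1}$ and $\partial_{\A_{k+1}}$ kill $f$. Then $\Psi$ kills $\pi f$. Since $O_k\subseteq O_{k+1}$, for $a\in\A_{k+1}$ the polynomial $\partial_a\pi f$ is either $\partial_af$ or $0$. So $\partial_{\A_{k+1}}$ kills $\pi f$ as well, and $\pi f=0$. This says that $\partial_{\A_k}$ kills $f$. Since $\Phi_k$ kills $f$ too, $f=0$.

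\paragraph{Running time.}
The computation in step $k$ uses only the original program and the set $\A_k$. By (c), this input has polynomial size, with an exponent that does not depend on $k$. Each step therefore takes polynomial time, and there are at most $n$ steps.
\end{proof}

Over $\mathbb Q$, the algorithm is also polynomial in the bit model. In Lemma~\ref{lem:one} and Theorem~\ref{thm:main}, a step depends on the previous ones only through a list of exponents, and all other recursions have bounded depth.

\subsection{Boolean branching programs}

A deterministic read-once branching program $B$, also called an FBDD, may choose its variable order adaptively. We identify it with its truth table $f_B=\sum_{B(a)=1}x^a$. Fortune, Hopcroft and Schmidt~\cite{FHS78} showed how to compare an FBDD with an OBDD. Their argument lets us replace the OBDD by any $c$-program.

\begin{corollary}\label{cor:fbdd}
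Fix $c$ and let $d=1$. Given an arbitrary FBDD $B$ and a $c$-program with output $g$, one can decide in deterministic polynomial time whether $g=f_B$.
\end{corollary}

\begin{proof}
Insert dummy queries so that all paths to a node $v$ read the same set of variables, and all paths to a sink read every variable. Choose a partial assignment $a_v$ that leads to $v$. For each edge from $u$ to $v$ with answer $\beta$, take the probe $\partial_{(a_u,\beta)}-\partial_{a_v}$. These probes kill $f_B$. Let $\A$ be the set of the $a_v$ for the sinks $v$.

If these probes and $\partial_\A$ kill $f$, then backward induction gives $\partial_{a_v}f=0$ for every node $v$. At the source this says $f=0$. So $g=f_B$ if and only if the probes kill $g$ and the two polynomials have the same coefficients at $\A$. By Lemma~\ref{lem:closure} and Theorem~\ref{thm:main}, each of these conditions can be checked in polynomial time.
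\end{proof}

Label the $0$-edges of a Boolean program by $1$ and its $1$-edges by $x_i$. In this way Theorem~\ref{thm:main} and Corollary~\ref{cor:fbdd} apply to parity programs, over $\F_2$, and to unambiguous programs, over $\mathbb Q$, provided that they have types with bounded antichains.

\section{Comparison with Sums of ROABPs}\label{sec:compare}

\subsection{Type width}

\begin{corollary}\label{cor:two}
Every program of type width at most two is a $2$-program. Hence PIT for such programs is in deterministic polynomial time.
\end{corollary}

\begin{proof}
Suppose that the types $R_1,R_2,R_3$ are pairwise incomparable, with $|R_1|\le|R_2|\le|R_3|$. Following paths through them, we find types $R_1'\supseteq R_1$ and $R_3'\subseteq R_3$ of cardinality $|R_2|$. Neither of them is $R_2$. There are at most two types of this cardinality, so $R_1'=R_3'$. Then $R_1\subseteq R_3$, a contradiction.
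\end{proof}

With three types per layer, antichains are no longer bounded.

\begin{lemma}\label{lem:three}
A sum of $t$ ROABPs on $n$ variables is computed by a program of type width at most three and polynomial size, with $(t-1)n$ additional dummy variables.
\end{lemma}

\begin{proof}
Let the ROABPs be $A_0,\dots,A_{t-1}$, on the variable set $X$. Let $Y_k$ be the set of the first $k$ dummy variables. For $0\le k\le(t-1)n$, take a vertex $p_k$ of type $Y_k$ and a vertex $q_k$ of type $X\cup Y_k$. Join $p_k$ to $p_{k+1}$, and $q_k$ to $q_{k+1}$, by edges with label $1$. Insert $A_j$ between $p_{jn}$ and $q_{jn}$, adding $Y_{jn}$ to its types.

The vertex $q_{(t-1)n}$ computes $\sum_jA_j$. The new types inside $A_j$ have cardinalities strictly between $jn$ and $(j+1)n$. So each cardinality occurs for at most three types.
\end{proof}

A polynomial-time test for type width three would therefore also test multilinear depth-$3$ circuits of unbounded top fan-in.

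\subsection{An exponential separation}

We now show that $2$-programs cannot be rewritten as small sums of ROABPs. The proof uses standard tools. It applies the random partition method of Raz~\cite{Raz09} to segments of an order, as in~\cite{RR19,CKSS24,ZRL26}. The polynomial is built from the three matchings of an expander, as in~\cite{KNS16}.

\begin{theorem}\label{thm:sep}
Over every field and for infinitely many $n$, there is an $n$-variate multilinear polynomial $f$ with the following properties.
\begin{enumerate}
\item $f$ has a program of type width two and size $O(n)$.
\item If $f$ is a sum of $t$ ROABPs of width at most $w$, in arbitrary orders, then $tw\ge2^{\Omega(n^{1/3})}$.
\end{enumerate}
\end{theorem}

\begin{proof}
There is a constant $\alpha>0$ and an infinite family of $3$-regular bipartite graphs in which every set of at most half the vertices has at least $\alpha$ times its size in outgoing edges; see for example~\cite{MSS15}. Take such a graph on $b$ vertices, and split it into perfect matchings $M_1,M_2,M_3$. Put $m=\lceil\sqrt b\rceil$ and
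\[
 f=\prod_{j=1}^m\ \sum_{i=1}^3z_{j,i}\prod_{\{u,v\}\in M_i}(1+x_{j,u}x_{j,v}).
\]
It has $n=m(b+3)=\Theta(b^{3/2})$ variables. We call the variables with first index $j$ the $j$-th \emph{block}.

For (1), note that $M_1\cup M_2$ is a union of cycles. List the vertices along these cycles, one cycle after another. At most two edges of $M_1\cup M_2$ leave any prefix of this list. So the terms $i=1,2$ of a block have constant-width ROABPs in one common order. The term $i=3$ has one in a second order. Put the three ROABPs of a block in parallel, and put the blocks in series.

For (2), let $f=\sum_{\ell\le t}A_\ell$. We may delete all terms of degree above one from the edge labels. Choose $i_1,\dots,i_m\in\{1,2,3\}$ uniformly and independently. Set $z_{j,i_j}=1$ and all other $z$-variables to $0$. Let $M$ be the resulting perfect matching on the $mb$ variables $x_{j,u}$. For each edge of $M$ independently, give a random endpoint the sign $+1$ and the other endpoint the sign $-1$.

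The \emph{rank} of a polynomial is the rank of its coefficient matrix, with the rows indexed by monomials in the positive variables and the columns by monomials in the negative ones. After the substitution, $\rank f=2^{mb/2}$.

Fix $\ell$, and cut the order of $A_\ell$ into $2m$ consecutive segments, each with $b/2$ of the $x$-variables. Let $\delta_p$ be the sum of the signs in segment $p$. The substituted $A_\ell$ is a sum of at most $w^{2m}$ products with one factor per segment. A factor on segment $p$ has rank at most $2^{(b/2-|\delta_p|)/2}$. Hence
\begin{equation}\label{eq:rank}
 \rank A_\ell\le w^{2m}\,2^{mb/2-\frac12\sum_p|\delta_p|}.
\end{equation}

\begin{claim}\label{cl:imbalance}
There is $\eta>0$, depending only on $\alpha$, such that for large $b$ we have $\sum_p|\delta_p|\ge2\eta m\sqrt b$ with probability at least $1-2^{-\eta m}$.
\end{claim}

The segments divide the $x$-variables of each block into parts of size at most $b/2$. By expansion, at least $\alpha b/2$ edges of the graph on this block join different segments. One of the three matchings contains at least $\alpha b/6$ of them. The choices in different blocks are independent. By the Chernoff bound, with probability $1-2^{-\Omega(m)}$ such a matching is chosen in at least $m/6$ blocks. Fix an $M$ for which this happens. Then at least $\alpha mb/36$ edges of $M$ join different segments.

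Choose a set $L$ of segments such that at least half of these edges have exactly one end in $L$, and call those edges \emph{crossing}. Call a segment in $L$ \emph{heavy} if it meets at least $\alpha b/288$ crossing edges. The other segments in $L$ meet at most $\alpha mb/144$ crossing edges in total, and any one segment meets at most $b/2$. So the number $h$ of heavy segments is at least $\alpha m/72$.

Condition on the signs of all edges that are not crossing. The $\delta_p$ of the heavy segments are now independent. Each of them is a constant plus a sum of at least $\alpha b/288$ independent uniform signs, so it takes any given value with probability $O(1/\sqrt{\alpha b})$. Thus there is $\varepsilon>0$, depending only on $\alpha$, such that $\Pr[|\delta_p|\le\varepsilon\sqrt b]\le1/16$ for large $b$. The probability that this happens for at least half of the heavy segments is at most $2^h16^{-h/2}=2^{-h}$. Otherwise $\sum_p|\delta_p|\ge\varepsilon h\sqrt b/2$. This proves Claim~\ref{cl:imbalance}.

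If $t\ge2^{\eta m}$, we are done. Otherwise, some outcome satisfies the bound of the claim for all $\ell$ at once. By~\eqref{eq:rank} and subadditivity of rank, $t\,w^{2m}\ge2^{\eta m\sqrt b}$. Hence $w\ge2^{\eta(\sqrt b-1)/2}$. Both $m$ and $\sqrt b$ are $\Theta(n^{1/3})$.
\end{proof}

\section{Discussion}

The exponent of our running time grows very quickly with $c$. Lemma~\ref{lem:overlap} processes up to $2^c$ sets and squares the number of summands for each of them. A more economical compression might allow $c$ to grow with $n$.

Our test is whitebox: the sets $\A_k$ are computed from the program. We do not know whether the same argument can be made to give hitting-sets.

PIT for general set-multilinear branching programs remains open. By Lemma~\ref{lem:three}, the next case in terms of type width includes sums of arbitrarily many ROABPs. Another natural case is that of set-multilinear \emph{circuits} whose types come from constantly many trees. Lemma~\ref{lem:overlap} does not depend on the path structure, but Lemma~\ref{lem:drop} does. Different branches of a product may become incomparable with different current types, and a new idea is needed there.

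\begin{thebibliography}{AFSSV18}

\bibitem[AFSSV18]{AFSSV18} M.~Anderson, M.~A.~Forbes, R.~Saptharishi, A.~Shpilka and B.~L.~Volk. Identity testing and lower bounds for read-$k$ oblivious algebraic branching programs. \emph{ACM Trans. Comput. Theory} 10(1), 2018.

\bibitem[AGKS15]{AGKS15} M.~Agrawal, R.~Gurjar, A.~Korwar and N.~Saxena. Hitting-sets for ROABP and sum of set-multilinear circuits. \emph{SIAM J. Comput.} 44(3), 2015.

\bibitem[AR16]{AR16} V.~Arvind and S.~Raja. Some lower bound results for set-multilinear arithmetic computations. \emph{Chicago J. Theoret. Comput. Sci.}, 2016.

\bibitem[BCW80]{BCW80} M.~Blum, A.~K.~Chandra and M.~N.~Wegman. Equivalence of free Boolean graphs can be decided probabilistically in polynomial time. \emph{Inform. Process. Lett.} 10(2), 1980.

\bibitem[BW98]{BW98} J.~Behrens and S.~Waack. Equivalence test and ordering transformation for parity-OBDDs of different variable ordering. In \emph{STACS}, 1998.

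\bibitem[CGGM26]{CGGM26} N.~Chukhin, K.~Gajulapalli, A.~Golovnev and I.~Mihajlin. A little derandomization goes a long way: unconditional circuit lower bounds using low-degree PIT. arXiv:2611.07972, 2026.

\bibitem[CKSS24]{CKSS24} P.~Chatterjee, D.~Kush, S.~Saraf and A.~Shpilka. Lower bounds for set-multilinear branching programs. In \emph{CCC}, 2024.

\bibitem[Dil50]{Dil50} R.~P.~Dilworth. A decomposition theorem for partially ordered sets. \emph{Ann. of Math.} 51(1), 1950.

\bibitem[DK23]{DK23} J.~Draisma and T.~Karam. On subtensors of high partition rank. arXiv:2303.03485, 2023.

\bibitem[FHS78]{FHS78} S.~Fortune, J.~Hopcroft and E.~M.~Schmidt. The complexity of equivalence and containment for free single variable program schemes. In \emph{ICALP}, 1978.

\bibitem[FS13]{FS13} M.~A.~Forbes and A.~Shpilka. Quasipolynomial-time identity testing of non-commutative and read-once oblivious algebraic branching programs. In \emph{FOCS}, 2013.

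\bibitem[GKST17]{GKST17} R.~Gurjar, A.~Korwar, N.~Saxena and T.~Thierauf. Deterministic identity testing for sum of read-once oblivious arithmetic branching programs. \emph{Comput. Complexity} 26(4), 2017.

\bibitem[Jan20]{Jan20} O.~Janzer. Polynomial bound for the partition rank vs the analytic rank of tensors. \emph{Discrete Analysis}, 2020.

\bibitem[Kar22]{Kar22} T.~Karam. High-rank subtensors of high-rank tensors. arXiv:2207.08030, 2022.

\bibitem[KI04]{KI04} V.~Kabanets and R.~Impagliazzo. Derandomizing polynomial identity tests means proving circuit lower bounds. \emph{Comput. Complexity} 13, 2004.

\bibitem[KNS16]{KNS16} N.~Kayal, V.~Nair and C.~Saha. Separation between read-once oblivious algebraic branching programs (ROABPs) and multilinear depth three circuits. In \emph{STACS}, 2016.

\bibitem[MSS15]{MSS15} A.~W.~Marcus, D.~A.~Spielman and N.~Srivastava. Interlacing families I: bipartite Ramanujan graphs of all degrees. \emph{Ann. of Math.} 182(1), 2015.

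\bibitem[Nis91]{Nis91} N.~Nisan. Lower bounds for non-commutative computation. In \emph{STOC}, 1991.

\bibitem[Raz09]{Raz09} R.~Raz. Multi-linear formulas for permanent and determinant are of super-polynomial size. \emph{J. ACM} 56(2), 2009.

\bibitem[RR19]{RR19} C.~Ramya and B.~V.~Raghavendra Rao. Lower bounds for multilinear bounded order ABPs. arXiv:1901.04377, 2019.

\bibitem[RS05]{RS05} R.~Raz and A.~Shpilka. Deterministic polynomial identity testing in non-commutative models. \emph{Comput. Complexity} 14(1), 2005.

\bibitem[Sch80]{Sch80} J.~T.~Schwartz. Fast probabilistic algorithms for verification of polynomial identities. \emph{J. ACM} 27(4), 1980.

\bibitem[ZRL26]{ZRL26} Z.~Zhu, J.~Ren and Q.~Liu. Full rank and the cost of ordering set-multilinear branching programs. arXiv:2612.30968, 2026.

\end{thebibliography}

\end{document}
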